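\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\def\egaldef{\stackrel{\textnormal{\tiny def}}{=}}
\newcommand{\Rr}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\sR}{\mathsf R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Reflected diffusions outside a convex set]{Reflected diffusions outside a convex set: Well-posedness with no condition at the corners, and positive recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an orthant, semimartingale reflected Brownian motion exists only if the reflection vectors are compatible at every corner. We prove that re-entrant corners impose no such restriction. Outside an arbitrary convex set with interior points in $\Rr^d$, an elliptic diffusion with H\"older coefficients can be reflected along any transversal H\"older function of the position and of the normal. The resulting process is a semimartingale and is unique in law, even when the edges are dense in the boundary. For the complement of an orthant, which generalizes the three-quarter plane, we deduce an invariance principle for random walks. We also give an explicit condition for positive recurrence, sufficient in every dimension and necessary in dimensions two and three.
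\end{abstract}
\maketitle

\section{Introduction}

\subsection{Oblique reflection at re-entrant corners}
The basic theory of semimartingale reflected Brownian motion in an orthant is classical. The process exists if and only if the reflection matrix is completely-$\mathcal S$, and it is then unique in law \cite{RW,TW}. There is an extension to convex polyhedra \cite{DW}, an invariance principle \cite{KaW}, and a characterization of positive recurrence up to dimension three \cite{DuW,BDH}.

The non-convex theory is essentially planar. Varadhan and Williams \cite{VW,Wi} constructed the process in wedges of any opening, and their criterion shows that it is always a semimartingale when the opening exceeds $\pi$. Conformal maps give access to much rougher planar domains \cite{BCMR}. Motivated by random walks in obtuse cones, Fayolle, Franceschi and Raschel \cite{FFR1,FFR2} studied the stationary distribution in the three-quarter plane, and asked how the convex and non-convex models compare. They state the convergence of the walks and the recurrence criterion without proof.

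In dimension $d\geq3$, the known well-posedness theorems concern normal reflection \cite{LS,Ba96}, reflection fields that stay smooth across the corners \cite{DI}, intersections of smooth domains under a compatibility condition \cite{DI,DW}, or isolated conical points \cite{KwW,CK1}; see the introduction of \cite{CK2} for an overview. To our knowledge, even the complement of an octant, with an arbitrary constant direction on each face, has not been treated. The usual starting point, a vector having positive scalar product with all reflection directions at a corner, is not available: two adjacent faces may push in opposite directions.

\subsection{Main results and outline of the proofs}
Our main result, Theorem~\ref{thm:main}, gives existence, uniqueness in law and stability of the reflected diffusion outside \emph{any} convex set with interior points, in any dimension. The direction of reflection is a H\"older function $\gamma(x,n)$ of the point and the normal. It therefore jumps across every edge, and the only geometric requirement is that it be transversal to the boundary. The same holds in bounded Lipschitz domains with a uniform interior ball condition (Corollary~\ref{cor:ball}), which is the opposite of the exterior ball condition of \cite{LS}.

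We then specialize to the complement of an orthant. Theorem~\ref{thm:walk} shows that reflected random walks converge to our process, for every reflection matrix with positive diagonal. Theorem~\ref{thm:rec} gives a system of linear inequalities that implies positive recurrence in every dimension. The system is also necessary when $d\leq3$, critical cases included, and in all dimensions for symmetric matrices of Lorentzian signature. For $d=2$ it is the criterion stated in \cite{FFR1,FFR2}.

The proof of Theorem~\ref{thm:main} has three steps.
\begin{enumerate}
\item[(i)] The distance to the obstacle is convex, and every push increases it. This bounds the local time in the mean, and replaces the pathwise oscillation inequality of the orthant theory (Section~\ref{sec:model}).
\item[(ii)] Averaged against the local time, the oscillation of the normal on balls of radius $r$ is $O(r^\eta)$ (Section~\ref{sec:estimate}). Hence limits of approximating processes receive no push on the edges, which gives existence.
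\item[(iii)] The same estimate gives uniqueness near points with a tangent plane. If uniqueness failed on a set of singular points, Baire's theorem would make the obstacle look like one fixed cone along a portion of that set. The process leaves this portion to distance $\delta$ at most about $\delta^{-\alpha}$ times, where $\alpha<1$, while resolvents are H\"older there with an exponent $\beta>\alpha$. The set is then removable (Section~\ref{sec:unique}).
\end{enumerate}

Several ingredients have predecessors. The use of scaling at the vertex of a cone, with an induction on its dimension, comes from \cite{BP,KwW,TW}. The blow-up and finite difference arguments are standard in elliptic regularity \cite{CC}, and step (ii) ends with a hole-filling iteration. The passage from fluid limits to recurrence follows \cite{Dai}. Our fluid model is a form of the best response dynamics of game theory \cite{Ho}, and our linear inequalities are a version of Jansen's permanence criterion for replicator equations \cite{Ja,HS}.

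\section{Semimartingale reflected diffusion outside a convex set}\label{sec:model}

\subsection{Definition of the process}
Let $d\geq2$, and let $K\neq\Rr^d$ be a closed convex set with non-empty interior. Put
\[
S\egaldef\Rr^d\setminus\operatorname{int}K,\qquad \rho(z)\egaldef\dist(z,K).
\]
For $x\in\partial K$, let $N(x)$ be the set of unit outer normals to $K$ at $x$. The point $x$ is \emph{regular} if $N(x)$ has a single element $n(x)$, and \emph{singular} otherwise.

The \emph{data} $(K,a,\gamma)$ consist of $K$, a field $a$ of symmetric matrices on $\Rr^d$, and a map $\gamma:\Rr^d\times\mathbb S^{d-1}\to\Rr^d$. For some $\Lambda\geq1$ and $\theta\in(0,1]$, we assume that $a$ and $\gamma$ are $\theta$-H\"older with constant $\Lambda$, and that
\begin{equation}\label{eq:data}
\Lambda^{-1}I\leq a\leq\Lambda I,\qquad|\gamma|\leq\Lambda,\qquad\gamma(x,n)\cdot n=1.
\end{equation}
The last equality is a normalization: any bounded H\"older field with $\inf\gamma\cdot n>0$ can be divided by $\gamma\cdot n$. Data $(K_k,a_k,\gamma_k)$ \emph{converge} to data $(K,a,\gamma)$ if they share the constants $\Lambda,\theta$ and $(\rho_k,a_k,\gamma_k)\to(\rho,a,\gamma)$ locally uniformly.

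Given a bounded Borel drift $b$, consider the equation
\begin{equation}\label{eq:sde}
\boxed{Z_t=Z_0+\int_0^ta^{1/2}(Z_s)\,\dd W_s+\int_0^tb(Z_s)\,\dd s+\int_0^t\gamma(Z_s,n(Z_s))\,\dd L_s.}
\end{equation}
A \emph{solution} is a triple of continuous adapted processes on some filtered space, such that $W$ is a standard Brownian motion for the filtration, $Z$ takes values in $S$, and $L$ is non-decreasing, starts at $0$, and has $\dd L$ carried by the times at which $Z$ is a regular boundary point.

\begin{thm}\label{thm:main}
For all data, every bounded Borel $b$ and every starting point in $S$, equation \eqref{eq:sde} has a solution. The law of $(Z,W,L)$ is unique, and $Z$ is a strong Markov process. If $b$ is continuous, the law of $Z$ depends continuously on the starting point and on the data.
\end{thm}

In particular, all ways of rounding off the corners of $K$ by convex sets lead to the same limit.

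\begin{cor}\label{cor:ball}
Let $S$ be the closure of a bounded domain which, near each boundary point and in suitable orthonormal coordinates, has the form $\{z_d\geq\varphi(z')\}$ with $\varphi(z')-C|z'|^2$ concave for some $C$. Call regular the points where $\varphi$ is differentiable, and let $n$ be the inner normal. Then \eqref{eq:sde} has a solution, unique in law.
\end{cor}
\begin{proof}
Let $\psi$ be smooth, compactly supported and equal to $C|z'|^2$ near the point. The map $\Psi(z)=(z',z_d-\psi(z'))$ sends $S$ locally onto the exterior of a convex set. With $J=D\Psi$, it turns $a$ into $JaJ^\top$, the drift into a bounded drift, and the reflection field into $J\gamma(x,J^\top n/|J^\top n|)$, whose scalar product with $n$ is $|J^\top n|$. Theorem~\ref{thm:main} thus gives existence and uniqueness up to the exit from each chart. The usual concatenation along a finite cover concludes.
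\end{proof}

\subsection{A submartingale inequality}
Consider an $S$-valued process $Z=Z_0+M+Y$, where $M$ is a continuous martingale with bracket $\int a(Z)\,\dd t$, and $Y$ is continuous and adapted, with finite total variation $\|Y\|_t$ increasing only when $Z\in\partial K$. We call $Z$ \emph{admissible} if, for some $\kappa>0$,
\begin{equation}\label{eq:adm}
\boxed{\rho(Z_t)-\kappa\|Y\|_t\ \text{ is a local submartingale.}}
\end{equation}
This definition does not prescribe the direction of the pushes, and it allows pushes at singular points.

\begin{lem}\label{lem:ito}
A continuous semimartingale with bracket $\int a(Z)\,\dd t$ spends zero time on $\partial K$. If $b=0$, then $\rho(Z)-L/2$ is a local submartingale for every solution, so that solutions are admissible with $\kappa=1/(2\Lambda)$.
\end{lem}
\begin{proof}
Let $G$ be a standard Gaussian vector and $\rho_\varepsilon(z)=\E\rho(z+\varepsilon G)$. This function is smooth, $1$-Lipschitz in $z$, and convex in $z$ and in $\varepsilon$. For $x\in\partial K$ and $n\in N(x)$,
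\[
\varepsilon\Delta\rho_\varepsilon(x)=\partial_\varepsilon\rho_\varepsilon(x)\geq\rho_\varepsilon(x)/\varepsilon\geq\E(n\cdot G)^+ .
\]
After localization, It\^o's formula bounds $\E\int\Delta\rho_\varepsilon(Z)\,\dd t$ uniformly in $\varepsilon$. The first claim follows.

If $x$ is regular, then $\rho(x+\varepsilon y)/\varepsilon\to(n(x)\cdot y)^+$, so $\nabla\rho_\varepsilon(x)=\E[G\rho(x+\varepsilon G)]/\varepsilon\to n(x)/2$. Now let $\varepsilon\to0$ in the local submartingale $\rho_\varepsilon(Z)-\int\nabla\rho_\varepsilon\cdot\gamma\,\dd L$.
\end{proof}

For a solution, $\int1_{\{Z\notin\partial K\}}\dd Z$ is therefore the sum of the first two integrals in \eqref{eq:sde}. Hence $Z$ determines $W$ and $L$, and we identify a solution with the law of $Z$. Girsanov's theorem reduces Theorem~\ref{thm:main} to $b=0$. This includes the continuity statement, because for continuous $b$ the densities converge jointly with the processes and are uniformly integrable.

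\emph{We take $b=0$ until Section~\ref{sec:orthant}.} Solutions and admissible processes keep their nature under Brownian scaling, and under shifting by a stopping time and conditioning on the past. We use this without further comment.

Write $H_r=\inf\{t:\rho(Z_t)\geq r\}$, and $H_\Gamma$ for the hitting time of a set $\Gamma$.

\begin{lem}\label{lem:basic}
An admissible process satisfies the following, with constants depending only on $d,\Lambda,\kappa$ and the displayed parameters.
\begin{enumerate}
\item $\E\|Y\|_t^p+\E\sup_{s\leq t}|Z_s-Z_0|^p\leq C_pt^{p/2}$ for $p\geq1$.
\item $\E H_r\leq\Lambda r^2$ and $\E\|Y\|_{H_r}+\E\sup_{s\leq H_r}|Z_s-Z_0|\leq Cr$.
\item Let a curve of length at most $\ell r$ in $\Rr^d$ join $Z_0$ to the center of a ball of radius $3\varepsilon r$ contained in $K$. With probability at least $c(\ell,\varepsilon)>0$, $\|Y\|$ reaches $\varepsilon r$ before time $r^2$ and before $Z$ leaves the $2\varepsilon r$-neighborhood of the curve.
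\end{enumerate}
\end{lem}
\begin{proof}
(1) Considering the last visit to $\partial K$, if there is one, gives
\begin{equation}\label{eq:last}
\rho(Z_t)-\rho(Z_s)\leq2\sup_{s\leq s'\leq t}|M_{s'}-M_s|.
\end{equation}
By \eqref{eq:adm}, $\E[\|Y\|_t-\|Y\|_\tau\mid\mathcal F_\tau]\leq C\sqrt t$ for all stopping times $\tau\leq t$. The energy inequality for increasing processes yields $\E\|Y\|_t^p\leq p!\,(C\sqrt t)^p$ for integer $p$. The martingale $M$ is handled by the Burkholder--Davis--Gundy inequality.

(2) The function $\rho^2$ is convex and $\mathcal C^1$, its gradient vanishes on $K$, and $\Delta\rho^2\geq2$ outside $K$. By mollification and Lemma~\ref{lem:ito}, $\rho(Z_t)^2-t/\Lambda$ is a local submartingale. This bounds $\E H_r$. The other two bounds follow from \eqref{eq:adm} and Doob's inequality.

(3) Parametrize the curve at constant speed by $[0,r^2]$. By the support theorem for It\^o processes with bounded, uniformly elliptic coefficients \cite[\S I.8]{Ba98}, $Z_0+M$ follows it within $\varepsilon r$ with probability at least $c(\ell,\varepsilon)$. On this event, $Z$ follows it within $2\varepsilon r$ as long as $\|Y\|\leq\varepsilon r$. This cannot last until time $r^2$, since $Z$ stays in $S$.
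\end{proof}

\section{The main estimate}\label{sec:estimate}

\subsection{Local geometry}\label{sec:geom}
Near a point $x\in\partial K$, in suitable orthonormal coordinates, $K=\{z_d\leq\varphi(z')\}$ with $\varphi$ concave and $m$-Lipschitz. The constant $m$ and the size of the chart are uniform for $x$ in a bounded set, and also along a convergent sequence of data. If $K$ is a cone, there is a global chart. Put $D=10(1+m)$, and call $r$ \emph{small} if the chart covers $B(x,3Dr)$. From now on constants may depend on $m$.

By Lemma~\ref{lem:basic}(2), there is $c_0\in(0,1)$ such that an admissible process started in $B(x,r)$ reaches
\begin{equation}\label{eq:E}
E\egaldef\{z\in B(x,2r):\rho(z)\geq c_0r\}
\end{equation}
before leaving $B(x,2r)$ with probability at least $1/2$. The set $E$ lies in
\[
Q\egaldef\{|z'-x'|<3r,\ c_0r/2<z_d-\varphi(z')<3(1+m)r\}\subset B(x,Dr)\setminus K.
\]
Any two points of $E\cup\{y+re_d:y\in\partial K\cap B(x,r)\}$ are joined by a curve of length at most $Cr$ staying at distance at least $cr$ from $Q^c$. Indeed, one can take a segment in the coordinates $(z',z_d-\varphi(z'))$.

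We measure the oscillation of the normal by
\[
\omega(x,r)\egaldef\operatorname{diam}\bigcup_{y\in\partial K\cap B(x,r)}N(y).
\]

\begin{lem}\label{lem:porous}
There is $\lambda=\lambda(d,m)\in(0,1)$ such that, for $x\in\partial K$ and small $r$, some $y\in\partial K\cap B(x,r)$ satisfies $\omega(y,2\lambda r)\leq\frac12\omega(x,r)$.
\end{lem}
\begin{proof}
The map $p\mapsto(-p,1)/\sqrt{1+|p|^2}$ from supergradients to normals is bi-Lipschitz on $\{|p|\leq m\}$. So it suffices to prove the following. For each $\varepsilon>0$ there is $\lambda'>0$ such that, if the supergradients of a concave function on the unit ball of $\Rr^{d-1}$ form a set of diameter $1$, then on some sub-ball of radius $\lambda'$ they form a set of diameter at most $\varepsilon$.

Take counterexamples with $\lambda'_k\to0$. After subtracting affine functions, they are $1$-Lipschitz and converge along a subsequence. The concave limit is differentiable at some interior point $y'$. Supergradients taken at points tending to $y'$ must converge to its gradient at $y'$, a contradiction.
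\end{proof}

\subsection{The local time avoids the edges}

\begin{prop}\label{prop:key}
Let $Z$ be admissible, let $B$ be a ball, and let $\zeta$ be the minimum of a fixed time and the exit time from $B$. There is $\eta\in(0,1]$, depending only on $d,\Lambda,\kappa$ and the constant $m$ on $B$, such that
\begin{equation}\label{eq:key}
\boxed{\E\int_0^\zeta\omega(Z_t,r)\,\dd\|Y\|_t\leq Cr^\eta,\qquad r>0.}
\end{equation}
In particular, $\dd\|Y\|$ does not charge the times at which $Z$ is singular.
\end{prop}
\begin{proof}
The left-hand side $I(r)$ is bounded and non-decreasing. Fix a small $r$, and put $D'=2D+1$ and $\tau_0=0$. Let $\sigma_j$ be the first visit to $\partial K$ from time $\tau_{j-1}$ on, and $\tau_j$ the subsequent exit time from $B(Z_{\sigma_j},Dr)$. All pushes occur during the cycles $[\sigma_j,\tau_j]$.

Condition on the past at a time $\sigma_j<\zeta$, and set $x=Z_{\sigma_j}$ and $\omega^*=\omega(x,(D+1)r)$. At the boundary points visited during the cycle,
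\[
\omega(Z,\lambda r)\leq\omega^*\leq\omega(Z,D'r).
\]
With $y$ given by Lemma~\ref{lem:porous}, we even have $\omega(Z,\lambda r)\leq\omega^*/2$ when $Z\in B(y,\lambda r)$.

The expected increase of $\|Y\|$ over the cycle is at most $Cr$, by Lemma~\ref{lem:basic}(2). The part of it that occurs in $B(y,\lambda r)$ has expectation at least $cr$. To see this, let the process first reach $E$. Then apply Lemma~\ref{lem:basic}(3) to a curve going inside $Q$ to $y+re_d$, and from there vertically down to $y-\frac12\lambda re_d$. For a suitable fixed $\varepsilon$, the $2\varepsilon r$-neighborhood of this curve lies in $B(x,Dr)$ and meets $\partial K$ only in $B(y,\lambda r)$.

Consequently, in conditional expectation,
\[
\E\int_{\sigma_j}^{\tau_j}\bigl(\omega(Z,D'r)-\omega(Z,\lambda r)\bigr)\dd\|Y\|\geq cr\omega^*\geq c'\,\E\int_{\sigma_j}^{\tau_j}\omega(Z,\lambda r)\,\dd\|Y\|.
\]
Sum over the cycles with $\sigma_j<\zeta$. The portion of the last cycle lying after $\zeta$ contributes at most $Cr$, again by Lemma~\ref{lem:basic}(2). We obtain
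\[
(1+c')I(\lambda r)\leq I(D'r)+Cr,
\]
and \eqref{eq:key} follows by iteration. The last claim holds because $\omega(x,r)\geq\operatorname{diam}N(x)$.
\end{proof}

\subsection{Existence}

\begin{prop}\label{prop:stab}
Let $Z^k$ be solutions for a convergent sequence of data, with convergent starting points. Then $(Z^k)$ is tight, and every limit point is a solution for the limiting data.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:basic}(1) and Kolmogorov's criterion, $(Z^k,M^k,Y^k,L^k)$ is tight with bounded moments. We may assume almost sure convergence to $(Z,M,Y,L)$. In the filtration of the limit, $M$ is a martingale with bracket $\int a(Z)\,\dd t$, and $\rho(Z)-L/2$ is a submartingale. Moreover $Z\in S$, $\dd\|Y\|\leq\Lambda\,\dd L$, and $\dd L$ is carried by $\{Z\in\partial K\}$. Thus $Z$ is admissible.

Fix a sample point. Any limit point $\nu$ of the measures $\dd L^k_t\,\delta_{n_k(Z^k_t)}(\dd n)$ has time marginal $\dd L$, is carried by $\{n\in N(Z_t)\}$, and satisfies $\dd Y_t=\int\gamma(Z_t,n)\,\nu(\dd t,\dd n)$. Hence $\dd Y=\gamma(Z,n(Z))\,\dd L$ at regular times. At singular times $\dd Y=0$, by Proposition~\ref{prop:key}. Restricting $\dd L$ to regular times gives a solution.
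\end{proof}

Let $K_k=\{\rho*\chi_k\leq1/k\}$, where $\chi_k$ is a mollifier supported in $B(0,1/(10k))$. These sets are convex and converge to $K$. On $\partial K_k$ we have $|\nabla(\rho*\chi_k)|\geq1/2$, because $|D^2\rho|\leq1/\rho$ outside $K$. Also approximate $\gamma$ by Lipschitz fields $\gamma_k$ satisfying \eqref{eq:data}, enlarging $\Lambda$ if necessary.

By the theorem of Stroock and Varadhan \cite{SV}, a domain with a non-degenerate $\mathcal C_b^2$ defining function, a bounded continuous uniformly elliptic matrix and a bounded, Lipschitz, uniformly transversal field determine a unique strong Markov solution. This applies to $(K_k,a,\gamma_k)$. Proposition~\ref{prop:stab} now gives existence in Theorem~\ref{thm:main}. It also gives the continuity statement, once uniqueness is known.

\section{Solving the uniqueness problem}\label{sec:unique}

For $x\in\partial K$, the sets $(K-x)/r$ increase, as $r\downarrow0$, to a set whose closure is the tangent cone $T_x$. The \emph{spine} of a convex cone $T$ is the subspace $V=T\cap(-T)$, and the \emph{order} of $T$ is the codimension of $V$. The order of $x$ is that of $T_x$; it equals $1$ exactly when $x$ is regular. Data are \emph{conical} if $K$ is a cone, $a$ is constant and $\gamma$ depends only on $n$. The data \emph{frozen} at $x$ are $(T_x,a(x),\gamma(x,\cdot))$. Functions are defined on $S$, and their oscillations on balls are taken within $S$.

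\subsection{Test pairs}
For continuous $u$ and $g$, put
\[
\Phi_t\egaldef u(Z_t)-\int_0^tg(Z_s)\,\dd s.
\]
We call $(u,g)$ a \emph{test pair} if, from each starting point, \emph{some} solution makes $\Phi$ a local martingale. If $g=0$, we call $u$ \emph{harmonic}. It has \emph{growth} $\beta$ if $|u(z)|\leq C(1+|z|)^\beta$.

The pair is \emph{universal at} $x$ if there is a ball centered at $x$ such that $\Phi$, stopped at the exit from this ball, is a martingale for \emph{every} solution started in it. The set of such $x$ is open in $S$. If a bounded pair is universal at all points of an open set, then $\Phi$ is a martingale up to the exit from that set, by a covering argument and bounded convergence.

Away from the boundary, every solution is the free diffusion with generator $\mathcal G=\frac12\operatorname{tr}(aD^2)$, which is unique in law. Test pairs are thus universal at interior points. There $\mathcal Gu=g$ in $W^{2,p}_{\rm loc}$, and the interior estimates \cite[Ch.~9]{GT} give
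\begin{equation}\label{eq:grad}
|\nabla u(z)|\leq C\bigl(r^{-1}\osc_{B(z,r)}u+r\sup\nolimits_{B(z,r)}|g|\bigr),\qquad r\leq\rho(z)\wedge1.
\end{equation}
The restriction $r\leq1$ is not needed when $a$ is constant.

Near the boundary, let $x\in\partial K$, let $r$ be small, and start any solution in $B(x,r)$. Run it until it reaches $E$ or leaves $B(x,2r)$, and in the first case continue until it leaves $Q$. Call $\tau$ the resulting time. Let $\mathfrak m$ be the exit law from $Q$ of the free diffusion started at $x+re_d$. The Krylov--Safonov Harnack inequality for $\mathcal G$ \cite[Ch.~9]{GT} and Lemma~\ref{lem:basic}(2) give
\begin{equation}\label{eq:minor}
\Pp(Z_\tau\in\cdot)\geq c\,\mathfrak m,\qquad\E\tau\leq Cr^2.
\end{equation}
It follows that every test pair satisfies
\begin{equation}\label{eq:osc}
\osc_{B(x,r)}u\leq(1-c)\osc_{B(x,Dr)}u+Cr^2\sup\nolimits_{B(x,Dr)}|g|.
\end{equation}

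\begin{lem}\label{lem:compact}
Let $(u_k,g_k)$ be locally uniformly bounded test pairs for a convergent sequence of data. Then the $u_k$ are locally uniformly H\"older. If $(u_k,g_k)(z_k)\to(u,g)(z)$ whenever $S_k\ni z_k\to z$, then $(u,g)$ is a test pair for the limiting data.

For conical data there is $\theta_0>0$ such that harmonic functions satisfy, for all $R>0$,
\begin{equation}\label{eq:holder}
|u(z)-u(\tilde z)|\leq C(|z-\tilde z|/R)^{\theta_0}\sup\nolimits_{B(0,CR)}|u|,\qquad z,\tilde z\in B(0,R).
\end{equation}
\end{lem}
\begin{proof}
The H\"older bounds follow by iterating \eqref{eq:osc} and using \eqref{eq:grad}. The claim about limits follows from Proposition~\ref{prop:stab}, since a joint limit in law of continuous local martingales and adapted processes is a local martingale in the limiting filtration \cite[\S IX.1]{JS}.
\end{proof}

\begin{lem}\label{lem:family}
For all data there are a countable family $\mathcal A$ of bounded test pairs and a strong Markov family $(\Pp_z)$ of solutions with the following property. If all pairs of $\mathcal A$ are universal in an open set $U$, then every solution started at $z$ agrees in law with $\Pp_z$ up to the exit from $U$. For conical data, the functions $u$ in $\mathcal A$ are Lipschitz along the spine.
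\end{lem}
\begin{proof}
Let $Z^k$ be the solutions for the smooth data $(K_k,a,\gamma_k)$ above. Let $p$ range over the positive rationals, and $f$ over a countable subset of $\mathcal C_c^\infty(\Rr^d)$ dense for the uniform norm. Put
\[
u_k(z)=\E_z\int_0^\infty e^{-pt}f(Z^k_t)\,\dd t.
\]
Then $(u_k,pu_k-f)$ is a test pair. By Lemma~\ref{lem:compact}, along a diagonal subsequence all these pairs converge, to pairs $(u,pu-f)$ which form $\mathcal A$. A limit $\Pp_z$ of the laws of $Z^k$, started at $z_k\to z$, is a solution making all the corresponding processes $\Phi$ martingales.

For any process with this martingale property, $\int_0^\infty e^{-pt}\E f(Z_t)\,\dd t=\E u(Z_0)$. So its one-dimensional laws are determined by its initial law. By \cite[Thm.~4.4.2]{EK}, the martingale problem for $\mathcal A$ has a unique solution, which is strong Markov; the map $z\mapsto\Pp_z$ is continuous by tightness and uniqueness. If all pairs are universal in $U$, a solution of \eqref{eq:sde} stopped at the exit from $U$ and continued with $(\Pp_z)$ solves this martingale problem. This proves the stated property.

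For conical data, the smooth data can be chosen invariant under translations along the spine. Then $u_k$ is $(\|\nabla f\|_\infty/p)$-Lipschitz in these directions.
\end{proof}

It remains to show that bounded test pairs are universal everywhere.

\subsection{Improved regularity}
A set $\Gamma\subset\partial K$ is \emph{steady} at $x_0\in\Gamma$ if
\[
(K-x_k)/r_k\to T_{x_0}\quad\text{whenever }\Gamma\ni x_k\to x_0\text{ and }r_k\to0.
\]
The rescaled data then converge to the data frozen at $x_0$.

\begin{lem}\label{lem:reg}
Let $\Gamma$ be steady at $x_0$, let $(u,g)$ be a bounded test pair, and let $\beta\in(0,1)$. Assume one of the following:
\begin{enumerate}
\item[(a)] for the frozen data, harmonic functions of growth $\beta$ are constant;
\item[(b)] the data are conical, $\Gamma$ is the spine $V$, $u$ is Lipschitz along $V$, and $V$-invariant harmonic functions of growth $\beta$ are constant.
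\end{enumerate}
Then
\begin{equation}\label{eq:beta}
|u(z)-u(x)|\leq C|z-x|^\beta\quad\text{for all }z\in S\text{ and all }x\in\Gamma\text{ near }x_0.
\end{equation}
\end{lem}
\begin{proof}
We claim that there is $r_0>0$ such that, for $x\in\Gamma\cap B(x_0,r_0)$, $r\leq r_0$ and $A\geq1$,
\[
\osc_{B(x,t)}u\leq At^\beta\ \text{ for all }t\geq r\quad\Longrightarrow\quad\osc_{B(x,r)}u\leq A(r/2)^\beta.
\]
The conclusion extends the hypothesis to all $t\geq r/2$. Since $u$ is bounded, \eqref{eq:beta} follows by induction.

If the claim fails, take counterexamples with $x_k\to x_0$ and $r_k\to0$, and set
\[
v_k(z)=\frac{u(x_k+r_kz)-u(x_k)}{A_kr_k^\beta}.
\]
Each $v_k$ belongs to a test pair for the rescaled data, whose second component is $O(r_k^{2-\beta})$. Moreover $\osc_{B(0,R)}v_k\leq R^\beta$ for $R\geq1$, and $\osc_{B(0,1)}v_k\geq2^{-\beta}$. By Lemma~\ref{lem:compact}, a subsequence converges to a non-constant harmonic function of growth $\beta$ for the frozen data. In case (b) the limit is $V$-invariant, because the Lipschitz constant of $v_k$ along $V$ is $O(r_k^{1-\beta})$. Either way we have a contradiction.
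\end{proof}

\begin{lem}\label{lem:inv}
If uniqueness holds for some conical data, their harmonic functions of growth $\beta<1$ are invariant along the spine $V$.
\end{lem}
\begin{proof}
By uniqueness, harmonic functions form a vector space, stable under translation by $e\in V$. By \eqref{eq:holder}, the operation $v\mapsto v(\cdot+e)-v$ lowers a non-negative growth exponent by $\theta_0$, and bounded harmonic functions are constant. So some iterated difference of $v$ vanishes. Thus $j\mapsto v(z+je)$ is a polynomial on $\mathbb Z$ of sublinear growth, hence a constant.
\end{proof}

\subsection{Regular points}
Singular points may accumulate at a regular point, so the next statement does not follow from the smooth theory.

\begin{prop}\label{prop:flat}
A bounded test pair is universal at every regular point $x_0$.
\end{prop}
\begin{proof}
Let $\eta$ be given by Proposition~\ref{prop:key} for $B(x_0,1)$ and $\kappa=1/(2\Lambda)$. Choose $\beta<1$ with $\beta(1+\theta\eta/2)>1$.

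\emph{Step 1: regularity.} The whole boundary is steady at $x_0$. Indeed, any limit of $(K-x_k)/r_k$ is convex and has $0$ on its boundary. It contains $(K-x_0)/r$ for every $r$, hence the half-space $T_{x_0}$.

For the frozen data, uniqueness follows from the one-dimensional Skorokhod formula. By Lemma~\ref{lem:inv}, a harmonic function of growth $\beta$ depends only on the normal coordinate. It is then affine, hence constant. By Lemma~\ref{lem:reg} and \eqref{eq:grad}, $u$ agrees near $x_0$ with a bounded $\beta$-H\"older function $\tilde u$ on $\Rr^d$. Fix a ball $B$ centered at $x_0$, whose closure lies in this neighborhood and in $B(x_0,1)$.

\emph{Step 2: one short step.} Start any solution at $x\in\partial K\cap B$. Pick $n\in N(x)$, let $\delta$ be small, and write $\gamma_0=\gamma(x,n)$ and $\omega=\omega(x,\sqrt\delta)$. Define
\[
X=a^{1/2}(x)W,\qquad L^0_t=\sup_{s\leq t}(-n\cdot X_s),\qquad Z^0=x+X+\gamma_0L^0.
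\]
The law of $Z^0$ does not depend on the solution. Write $Z=x+X+\gamma_0L+e$. Let a star denote the supremum up to the minimum of $\delta^2$ and the exit time from $B(x,\sqrt\delta)$. By Lemma~\ref{lem:basic}(1), the exit comes first with probability $O(\delta^2)$, and
\[
\E|e|^*\leq C\delta(\sqrt\delta+\omega)^\theta.
\]

Let $z\in S\cap B(x,\sqrt\delta)$. Its projection $y$ on $K$ lies in the same ball, and some $n'\in N(y)$ satisfies $n'\cdot(z-y)\geq0$. As $n'\cdot(y-x)\geq0$, we get $n\cdot(z-x)\geq-\omega|z-x|$. On the other hand, $n\cdot(z-x)\leq0$ for $z\in\partial K$.

Thus $n\cdot X+L+n\cdot e$ is always at least $-\omega|Z-x|$, and is non-positive when $L$ increases. The first fact bounds $L$ from below. The second, used at the last time of increase, bounds it from above. Together they give $|L-L^0|^*\leq|e|^*+\omega|Z-x|^*$. Hence $\E|Z-Z^0|^*\leq C\delta(\sqrt\delta+\omega)^\theta$, and
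\[
|\E u(Z_{\delta^2})-\E\tilde u(Z^0_{\delta^2})|\leq C\delta^\beta(\sqrt\delta+\omega)^{\theta\beta}.
\]
This holds in particular for a solution making $\Phi$ a martingale. By subtraction, every solution started at $x$ satisfies
\begin{equation}\label{eq:step}
|\E\Phi_{\delta^2}-\Phi_0|\leq C\delta^\beta\bigl(\sqrt\delta+\omega(x,\sqrt\delta)\bigr)^{\theta\beta}.
\end{equation}

\emph{Step 3: summation.} Start any solution in $B$, and let $\zeta$ be the minimum of a fixed time and the exit time from $B$. Let $\sigma_1$ be the first visit to $\partial K$, and $\sigma_{j+1}$ the first visit from time $\sigma_j+\delta^2$ on. Put $\omega_j=\omega(Z_{\sigma_j},\sqrt\delta)$.

Apply Lemma~\ref{lem:basic}(3) to a vertical segment of length $\delta/2$. With conditional probability at least $c$, $\|Y\|$ gains $c\delta$ during $[\sigma_j,\sigma_j+\delta^2]$ before $Z$ leaves $B(Z_{\sigma_j},\delta)$. In that ball $\omega(Z,2\sqrt\delta)\geq\omega_j$. Lemma~\ref{lem:basic}(1) and Proposition~\ref{prop:key} therefore give
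\[
\E\sum_{\sigma_j<\zeta}\delta\leq C,\qquad\E\sum_{\sigma_j<\zeta}\delta\,\omega_j\leq C\delta^{\eta/2}.
\]
Between the intervals $[\sigma_j,\sigma_j+\delta^2]$, the process is in the interior and $\Phi$ evolves as a martingale. Let $\zeta'\in[\zeta,\zeta+\delta^2]$ be $\zeta$, extended to the end of the current interval if there is one. By \eqref{eq:step} and H\"older's inequality,
\[
|\E\Phi_{\zeta'}-\Phi_0|\leq C\delta^{\beta-1+\theta\beta\eta/2}\longrightarrow0.
\]
So $\E\Phi_\zeta=\Phi_0$ for all solutions, starting points and times. By conditioning, this is the martingale property.
\end{proof}

\subsection{Cones}

\begin{prop}\label{prop:cone}
Consider conical data of order at least $2$, with spine $V$. Assume that solutions are unique in law up to $H_V$. Then there are $0\leq\alpha<\beta<1$ such that:
\begin{enumerate}
\item $\Pp_z(H_R<H_V)\geq cR^{-\alpha}$ whenever $\rho(z)=1$ and $R\geq1$;
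\item every $V$-invariant harmonic function of growth $\beta$ is constant.
\end{enumerate}
\end{prop}
\begin{proof}
Put $s(z)=\dist(z,V)$, so that $s\geq\rho$. Let $\tau_R=\inf\{t:s(Z_t)\geq R\}\leq H_R$ and $h_R(z)=\Pp_z(\tau_R<H_V)$. The process killed on $V$ is strong Markov, and is invariant under scaling and under translations along $V$. By the Harnack inequality of Appendix~\ref{app:harnack}, the infimum $p(R)$ and the supremum $\bar p(R)$ of $h_R$ on $\{s=1\}$ satisfy $\bar p(R)\leq Cp(R)$ for $R\geq2$.

Let $s(z)=1$. Since the order is at least $2$, a curve of bounded length in $\{s=1\}$ joins $z$ to a point that is, modulo $V$, a fixed interior point of $K$. Lemma~\ref{lem:basic}(3) and \eqref{eq:adm} give
\[
\E_z\rho(Z_{\tau_2\wedge H_V})\geq\rho(z)+c\geq(1+c)\rho(z).
\]
By scaling and iteration,
\begin{equation}\label{eq:strict}
2^kh_{2^k}(z)\geq(1+c)^k\rho(z).
\end{equation}
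By the Markov property, $p$ is supermultiplicative and $\bar p$ is submultiplicative. Fekete's lemma provides $\alpha\geq0$ with $p(2^k)\leq2^{-k\alpha}\leq\bar p(2^k)$, and \eqref{eq:strict} shows that $\alpha<1$. Hence
\begin{equation}\label{eq:alpha}
cR^{-\alpha}\leq h_R\leq CR^{-\alpha}\quad\text{on }\{s=1\},\qquad R\geq1.
\end{equation}

(1) By Lemma~\ref{lem:basic}(2), there is $C_1$ such that $\Pp_y(H_R<H_V)\geq1/2$ when $s(y)\geq C_1R$. Since $s(z)\geq1$, \eqref{eq:alpha} shows that this region is reached before $V$ with probability at least $cR^{-\alpha}$.

(2) Let $v$ be $V$-invariant and harmonic of growth $\beta$, with $v=0$ on $V$. Some solution started at $0$ satisfies $\E v(Z_{\tau_1})=0$. So $v$ takes both a non-negative and a non-positive value on $\{s=1\}$.

Fix $R=2^k$. For $0\leq j\leq k$, let $m_j^-$ and $m_j^+$ be the infimum and supremum of $v/h_R$ on $\{s=2^j\}$. By optional stopping, $m_j^+h_R-v$ and $v-m_j^-h_R$ are non-negative on $\{s\leq2^j\}$. Apply the Harnack inequality on $\{s=2^{j-1}\}$ to these two functions and to $h_R$:
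\[
m_j^+-m_{j-1}^-\leq C(m_j^+-m_{j-1}^+),\qquad m_{j-1}^+-m_j^-\leq C(m_{j-1}^--m_j^-).
\]
Adding, we find $\varepsilon>0$, depending only on the data, such that $m_{j-1}^+-m_{j-1}^-\leq2^{-\varepsilon}(m_j^+-m_j^-)$. Now $m_k^+-m_k^-\leq CR^\beta$ and $m_0^-\leq0\leq m_0^+$. On $\{s=1\}$ we thus have
\[
|v|\leq(m_0^+-m_0^-)h_R\leq CR^{\beta-\varepsilon-\alpha}.
\]
Choose $\alpha<\beta<\min(1,\alpha+\varepsilon)$ and let $R\to\infty$. Then $v=0$ on $\{s=1\}$. The same argument applies to each $v(r\,\cdot)$, so $v=0$.
\end{proof}

\subsection{Removing the singular points}

\begin{lem}\label{lem:remove}
Let $\Gamma\subset\partial K$ be closed and steady at $x_0$. Assume that Proposition~\ref{prop:cone} applies to the data frozen at $x_0$, with exponents $\alpha<\beta$. If a bounded test pair satisfies \eqref{eq:beta} and is universal at all points outside $\Gamma$ near $x_0$, then it is universal at $x_0$.
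\end{lem}
\begin{proof}
Write $T=T_{x_0}$, with spine $V$. If $\Gamma\ni x_k\to x_0$ and $r_k\to0$, then all limit points of $(\Gamma-x_k)/r_k$ lie in $V$. Indeed, suppose $y_k\in\Gamma$ and $(y_k-x_k)/r_k\to e$. Then $(K-y_k)/r_k$ converges both to $T$ and to $T-e$.

Fix $\alpha'\in(\alpha,\beta)$, and $R>1$ such that $c(2R)^{-\alpha}>R^{-\alpha'}$, with $c$ from Proposition~\ref{prop:cone}(1). We claim that, for a small enough ball $B$ centered at $x_0$, every solution started at $z\in B\setminus K$ satisfies
\begin{equation}\label{eq:escape}
\Pp(H_{R\rho(z)}<H_\Gamma)\geq R^{-\alpha'}.
\end{equation}
Otherwise, take counterexamples $z_k\to x_0$ and put $r_k=\rho(z_k)$. If $\dist(z_k,\Gamma)/r_k\to\infty$ along a subsequence, the probability tends to $1$ by Lemma~\ref{lem:basic}(2). If not, rescale by $r_k$ around a nearest point of $\Gamma$. By Proposition~\ref{prop:stab}, a subsequence converges to a solution for the frozen data, started at distance $1$ from $T$. With probability at least $c(2R)^{-\alpha}$, the limit reaches distance $2R$ from $T$ along a compact path disjoint from $V$. In an almost sure representation, on this event the approximating paths eventually reach distance $R$ without meeting the rescaled $\Gamma$. Fatou's lemma gives a contradiction.

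Apply \eqref{eq:escape} at the successive levels $\delta,R\delta,R^2\delta,\dots$, as long as the process is in $B$. A solution started at distance $\delta$ from $K$ then leaves $B$ before hitting $\Gamma$ with probability at least $c\delta^{\alpha'}$.

Now start any solution in $B$, and let $\zeta$ be the minimum of a fixed time and the exit time from $B$. With $\tau_0=0$, let $\sigma_j$ be the first visit to $\Gamma$ from time $\tau_{j-1}$ on, and $\tau_j$ the next time at which $\rho(Z)=\delta$. By the previous paragraph, $\sum_j\Pp(\sigma_j<\zeta)\leq C\delta^{-\alpha'}$.

Outside the intervals $[\sigma_j,\tau_j]$, $\Phi$ evolves as a martingale until $\zeta$. By \eqref{eq:beta} and Lemma~\ref{lem:basic}(2),
\[
\E|\Phi_{\tau_j\wedge\zeta}-\Phi_{\sigma_j\wedge\zeta}|\leq C\delta^\beta\,\Pp(\sigma_j<\zeta).
\]
Hence $|\E\Phi_\zeta-\Phi_0|\leq C\delta^{\beta-\alpha'}\to0$, and we conclude as in Proposition~\ref{prop:flat}.
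\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
We prove the following by induction on $q$, for all data at once: \emph{if all boundary points in an open set $U$ have order at most $q$, then bounded test pairs are universal in $U$.} The case $q=1$ is Proposition~\ref{prop:flat}. The case $q=d$ and Lemma~\ref{lem:family} give the theorem. Assume the statement for $q-1$.

\emph{Conical data.} Let $T$ have order between $2$ and $q$, and spine $V$. At $x\in\partial T\setminus V$ the tangent cone is invariant under $V+\Rr x$, so $x$ has order at most $q-1$. By induction and Lemma~\ref{lem:family}, solutions are unique up to $H_V$, and Proposition~\ref{prop:cone} applies.

By Lemma~\ref{lem:reg}(b) and Lemma~\ref{lem:remove} with $\Gamma=V$, the pairs of $\mathcal A$ are universal on $V$ too. So uniqueness holds for these data. By Lemma~\ref{lem:inv} and Proposition~\ref{prop:cone}(2), \emph{all} their harmonic functions of growth $\beta$ are constant.

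\emph{General data.} Let $\Gamma$ be the set of points of $U$ where a given bounded test pair is not universal. It is closed in $U$ and consists of singular points. Suppose it is not empty. The function
\[
x\longmapsto\operatorname{vol}(T_x\cap B(0,1))=\sup_{r>0}\operatorname{vol}\bigl(((K-x)/r)\cap B(0,1)\bigr)
\]
is lower semicontinuous. By Baire's theorem, its restriction to $\Gamma$ has a point of continuity $x_0$.

The set $\Gamma$ is steady at $x_0$. Indeed, a subsequential limit $K'$ of $(K-x_k)/r_k$ is closed and convex, and it contains $T_{x_0}$. Since $(K-x_k)/r_k\subset T_{x_k}$, its volume in each ball $B(0,R)$ is at most that of $T_{x_0}$. Hence $K'=T_{x_0}$.

The conical case applies to the data frozen at $x_0$. Intersect $\Gamma$ with a small closed ball around $x_0$. Lemma~\ref{lem:reg}(a) gives \eqref{eq:beta}, and Lemma~\ref{lem:remove} shows that the pair is universal at $x_0$. This contradiction completes the induction.
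\end{proof}

\section{The complement of an orthant}\label{sec:orthant}

Let $K=(-\infty,0]^d$, so that $S=\{\max_iz_i\geq0\}$. The regular points form the open faces $F_i=\{z_i=0,\ z_j<0\text{ for }j\neq i\}$. Let $\mu\in\Rr^d$, let $\Sigma$ be positive definite, and let $\sR$ be \emph{any} matrix with positive diagonal, with columns $\sR^i$. Consider
\begin{equation}\label{eq:srbm}
Z_t=Z_0+W_t+\mu t+\sR L_t,
\end{equation}
where $W$ now has covariance $\Sigma$ and $\dd L^i$ is carried by $\{Z\in F_i\}$.

Theorem~\ref{thm:main} applies: after scaling the columns so that $\sR_{ii}=1$, take $\gamma(n)=n+\sR n-(n\cdot\sR n)n$. So \eqref{eq:srbm} defines a unique Feller process. The proofs of Lemmas~\ref{lem:ito} and \ref{lem:basic}(1), keeping the drift term, give
\begin{equation}\label{eq:moments}
\E|L_{t+h}-L_t|^p\leq C_p(\sqrt h+h)^p,
\end{equation}
also conditionally at stopping times.

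\subsection{Scaling limit of random walks}
Let $X^k$ be Markov chains on $\mathbb Z^d\cap S$ with uniformly bounded steps. Assume that, uniformly in the site as $k\to\infty$:
\begin{itemize}
\item outside $\partial K$, the step has mean $(\mu+o(1))/\sqrt k$ and covariance $\Sigma+o(1)$;
\item on $F_i$, it has mean $\sR^i+o(1)$;
\item at singular sites, it leaves $\partial K$ with probability bounded below.
\end{itemize}

\begin{thm}\label{thm:walk}
If $X^k_0/\sqrt k\to z$, then $Z^k_t=X^k_{\lfloor kt\rfloor}/\sqrt k$ converges in law to the solution of \eqref{eq:srbm} started at $z$.
\end{thm}
\begin{proof}
Write $Z^k=Z^k_0+U^k+Y^k$, separating the steps made from interior sites and from boundary sites. Let $\sqrt k\,\ell^k_t$ count the latter. By convexity, a boundary step increases $\rho(X^k)$ by at least $c$ in the mean, and an interior step decreases it by at most $C/\sqrt k$ in the mean. Thus $\rho(Z^k_t)-c\ell^k_t+C\lfloor kt\rfloor/k$ is a submartingale. Inequality \eqref{eq:last} holds with $U^k$ in place of $M$, up to an error $O(k^{-1/2})$. Hence
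\[
\E[\ell^k_{\tau+h}-\ell^k_\tau\mid\mathcal F_\tau]\leq C(\sqrt h+h+k^{-1/2})
\]
for bounded stopping times $\tau$. Aldous' criterion gives tightness with continuous limits, and the energy inequality gives uniform integrability.

Only $O(\sqrt k)$ boundary steps occur on a bounded time interval, in the mean. So $U^k$ converges to $W_t+\mu t$ by the martingale central limit theorem, and the boundary steps may be replaced by their conditional means. Any limit is thus of the form $Z_t=z+W_t+\mu t+Y_t$, with $\dd\|Y\|\leq C\,\dd\ell$ and $\dd\ell$ carried by $\{Z\in\partial K\}$. On $\{Z\in F_i\}$, $\dd Y$ is a non-negative multiple of $\sR^i$. Moreover, the finite variation part $A$ of $\rho(Z)$ satisfies $\dd A\geq c\,\dd\ell-C\,\dd t$.

Remove the drift by Girsanov's theorem, which changes $A$ by an absolutely continuous term. On the Lebesgue-null set $\{Z\in\partial K\}$ we still have $\dd A\geq c\,\dd\ell$. Elsewhere $\dd\ell=0$, and $\dd A\geq0$ by convexity. So $Z$ is admissible under the new measure. By Proposition~\ref{prop:key} it receives no push at singular points. Therefore, under the original measure, it solves \eqref{eq:srbm}, and Theorem~\ref{thm:main} identifies its law.
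\end{proof}

\subsection{The stationary distribution}
The process spends no time on the boundary, and the interior of $S$ is connected. Its transition probabilities therefore charge every subset of $S$ of positive Lebesgue measure. Hence there is at most one stationary distribution $\Pi$, and it charges all these sets. We call $Z$ \emph{positive recurrent} if $\Pi$ exists.

Vector inequalities are understood coordinatewise. A \emph{sliding velocity} is a vector $v=\mu+\sR x$ with $x\geq0$, such that for some non-empty proper subset $J$ of $\{1,\dots,d\}$,
\[
v_i=0\ \text{ for }i\in J,\qquad x_i=0\ \text{ for }i\notin J.
\]
Our condition, which does not involve $\Sigma$, is
\begin{equation}\label{eq:C}
\boxed{\mu<0,\ \text{ and some }w\geq0\text{ satisfies }w\cdot v>0\text{ for all sliding velocities }v.}
\end{equation}

\begin{thm}\label{thm:rec}
\mbox{}
\begin{enumerate}
\item In every dimension, \eqref{eq:C} implies positive recurrence.
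\item Positive recurrence implies that $\sR$ is invertible, $\mu<0$ and $\sR^{-1}\mu<0$.
\item If $\sR$ is symmetric with one positive and $d-1$ negative eigenvalues, then the conditions in (2), condition \eqref{eq:C} and positive recurrence are equivalent.
\item If $d\leq3$, then for every $\sR$, positive recurrence is equivalent to \eqref{eq:C}.
\end{enumerate}
\end{thm}

For $d=2$, with $\sR^1=(1,r_2)$ and $\sR^2=(r_1,1)$, condition \eqref{eq:C} reads $\mu<0$, $\mu_1-r_1\mu_2>0$ and $\mu_2-r_2\mu_1>0$, as in \cite{FFR1,FFR2}.

\begin{proof}
(1) Let $|z_k|\to\infty$, start at $z_k$, and consider $(Z_{|z_k|t},L_{|z_k|t})/|z_k|$. By \eqref{eq:moments}, these processes are tight with bounded moments. A limit satisfies $z(t)=z(0)+\mu t+\sR y(t)\in S$ with $|z(0)|=1$, and $\dd y_i$ is carried by $\{z\in\overline{F_i}\}$. Since $\E|y(t+h)-y(t)|^2\leq Ch^2$, the path $y$ is almost surely absolutely continuous.

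In the interior $z$ has velocity $\mu<0$. So it reaches $\partial K$ by time $1/\min_i|\mu_i|$ and stays there. At almost every later time with $z(t)\neq0$, the derivative $\dot z(t)$ is a sliding velocity, with $J=\{i:z_i(t)=0\}$. Sliding velocities form a finite union of polyhedra, so $w\cdot v\geq\varepsilon>0$ on them. The non-negative function $-w\cdot z$ thus decreases at rate at least $\varepsilon$ on $\{z\neq0\}$, and its derivative vanishes almost everywhere on $\{z=0\}$. Hence $z(t_1)=0$ for a deterministic time $t_1$.

It follows that, for some $r\geq1$,
\[
\E_z|Z_{t_1|z|}|^2\leq|z|^2/2\qquad\text{for }|z|\geq r.
\]
Put $s_0=0$ and $s_{k+1}=s_k+t_1(|Z_{s_k}|\vee r)$. Then $\E|Z_{s_k}|^2$ is bounded, and by \eqref{eq:moments} so is $\E\int_{s_k}^{s_{k+1}}|Z_t|\,\dd t$. Since $s_k\geq kt_1r$, the averages $t^{-1}\E\int_0^t|Z_s|\,\dd s$ are bounded for $t\geq1$. The Feller property and the Krylov--Bogolyubov argument give $\Pi$.

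(2) If $y^\top\sR=0$ with $y\neq0$, then $y\cdot Z$ is a Brownian motion with drift, which is not stationary. So $\sR$ is invertible. Under $\Pi$, $Z_1-Z_0$ is an integrable difference of identically distributed vectors, so it has mean zero. Thus
\begin{equation}\label{eq:balance}
\mu+\sR\ell=0,\qquad\ell\egaldef\E_\Pi L_1,
\end{equation}
and $\ell>0$ by irreducibility and Lemma~\ref{lem:basic}(3). Finally, no push occurs while $Z^i>0$. So the stationary law of $Z^i$ on $(0,\infty)$ is a non-zero integrable solution of $\frac12\Sigma_{ii}p''=\mu_ip'$, which forces $\mu_i<0$.

(3) Assume $\mu<0$ and $\ell=-\sR^{-1}\mu>0$, so that $\ell\cdot\sR\ell>0$. Let $v=\mu+\sR x$ be a sliding velocity. Then $x\neq0$, and $x$ is not parallel to $\ell$. From $x\cdot v=0$ we get $x\cdot\sR x=x\cdot\sR\ell>0$. The reverse Cauchy--Schwarz inequality $(x\cdot\sR\ell)^2>(x\cdot\sR x)(\ell\cdot\sR\ell)$ then gives $x\cdot\sR\ell>\ell\cdot\sR\ell$, that is, $\ell\cdot v>0$. So \eqref{eq:C} holds with $w=\ell$.

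Part (4) is proved in Appendix~\ref{app:three}.
\end{proof}

\begin{rem}
Put $\nu_i(\cdot)=\E_\Pi\int_0^11_{\{Z_t\in\cdot\}}\dd L^i_t$. These measures are finite by \eqref{eq:moments}, and It\^o's formula gives the $d$-dimensional form of the Fourier equation of \cite{FFR2}:
\[
\bigl(\tfrac12\xi\cdot\Sigma\xi+\mu\cdot\xi\bigr)\int e^{\xi\cdot z}\,\dd\Pi+\sum_i(\xi\cdot\sR^i)\int e^{\xi\cdot z}\,\dd\nu_i=0,\qquad\xi\in i\Rr^d.
\]
Its continuation requires care. For $d=2$ the kernel has real zeros $\xi>0$, and the sum is positive there. So the identity of \cite[Prop.~A.1]{FFR2} cannot hold on the whole curve. We have not used that statement.
\end{rem}

\section{Comparing the orthant and its complement}

The table summarizes the two theories, for matrices with positive diagonal. The orthant column is taken from \cite{RW,TW,KaW,BDH}.

\begin{center}
\small
\begin{tabular}{|l|c|c|}
\hline
&Orthant&Complement\\ \hline
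Existence and uniqueness&$\sR$ completely-$\mathcal S$&every $\sR$\\ \hline
Control of the local time&pathwise&in the mean, by \eqref{eq:adm}\\ \hline
Positive recurrence, $d=2$&$\sR^{-1}\mu<0$, $\det\sR>0$&$\sR^{-1}\mu<0$, $\det\sR<0$, $\mu<0$\\ \hline
Positive recurrence, $d=3$&stability of fluid paths&condition \eqref{eq:C}\\ \hline
\end{tabular}
\end{center}

The first row shows that the geometric assumption of Theorem~\ref{thm:main} cannot be dropped: a single salient edge excludes some transversal reflection fields. We have not addressed pathwise uniqueness, a full recurrence criterion for $d\geq4$, or closed formulas for $\Pi$.

\appendix

\section{A Harnack inequality up to the boundary}\label{app:harnack}

\begin{prop}
In the setting of Proposition~\ref{prop:cone}, let $v\geq0$ be bounded, Borel and $V$-invariant on $\{r/2<s<2r\}$. Assume that $v(z)=\E_zv(Z_\tau)$ for every stopping time $\tau$ not exceeding the exit time from a compact subset of this region. Then $\sup_{\{s=r\}}v\leq C\inf_{\{s=r\}}v$, where $C$ depends only on the data.
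\end{prop}
\begin{proof}
We follow the classical proof of Carleson's estimate. By scaling, let $r=1$. Modulo $V$, the set $S\cap\{s=1\}$ is a sphere of dimension at least one, minus its intersection with the interior of a pointed convex cone. It is compact and connected, so a local inequality near each of its points suffices. At interior points this is the usual Harnack inequality.

Let $x$ be a boundary point, let $r_0$ be a fixed small radius, and put $v_0=v(x+r_0e_d)$. By \eqref{eq:minor}, $v\geq cv_0$ on $B(x,r_0)$, and $v$ satisfies \eqref{eq:osc} with $g=0$. Chains of interior balls above the Lipschitz graph give, for some exponent $N$,
\begin{equation}\label{eq:chain}
v(z)\leq C(r_0/\rho(z))^Nv_0,\qquad z\in B(x,3r_0)\setminus K.
\end{equation}
Adding a small constant to $v$, we may assume $v_0>0$.

Suppose that $v(z)\geq Av_0$ at some $z\in B(x,2r_0)$, with $A$ large. Let $y$ be the projection of $z$ on $K$, and $t=C_1r_0A^{-1/N}$. For a suitable constant $C_1$, \eqref{eq:chain} shows that $z\in B(y,t)$ and that $v(y+te_d/2)\leq Av_0/2$. So $\osc_{B(y,t)}v\geq Av_0/2$. A fixed number of applications of \eqref{eq:osc} then produces a point within distance $Cr_0A^{-1/N}$ of $z$ at which $v\geq2Av_0$.

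Start from $z\in B(x,r_0)$ and iterate. If $A$ exceeds a fixed constant, the displacements sum to less than $r_0$, and $v$ is unbounded on $B(x,2r_0)$. This is impossible, so $v\leq Cv_0$ on $B(x,r_0)$.
\end{proof}

\section{Necessity of the recurrence condition for $d\leq3$}\label{app:three}

Assume that $\Pi$ exists. Condition \eqref{eq:C} is invariant under positive scalings of coordinates and columns. By Theorem~\ref{thm:rec}(2), we may thus take $\mu=-\one$ and $\sR_{ii}=1$. Put $A=\sR-\one\one^\top$. This matrix has zero diagonal, and its columns are the sliding velocities with $|J|=1$.

\emph{Step 1: $A\ell>0$.} Apply the It\^o--Tanaka formula to $\max_iZ^i_t$. Its finite variation part is $-t+\sum_iL^i_t$ plus a non-decreasing process. The latter includes a local time of $Z^1-Z^2$, accumulated when these two coordinates are the largest and are positive. By irreducibility it has positive mean. Stationarity gives $\sum_i\ell_i<1$, so by \eqref{eq:balance}, $A\ell=(1-\sum_i\ell_i)\one>0$.

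For $d=2$ this means $A_{12},A_{21}>0$, which is \eqref{eq:C}. From now on $d=3$.

\emph{Step 2: each column of $A$ has a positive entry.} Suppose $A_{21},A_{31}\leq0$. They are not both zero, for otherwise $\sR e_1=\one=\sR\ell$, contradicting invertibility. Say $A_{31}<0$.

Start with $z_1\in(0,1)$ and $z_2,z_3<0$. Let $\tau$ be the first time at which $Z^1=\max(Z^2,Z^3)$. Before $\tau$, only $L^1$ increases and $Z^1\geq0$, so $L^1_t\geq t-W^1_t-z_1$. Hence, for $j=2,3$ and $t\leq\tau$,
\[
Z^1_t-Z^j_t\geq\xi^j_t\egaldef z_1-z_j+W^1_t-W^j_t+|A_{j1}|(t-W^1_t-z_1).
\]
Choose $z$ so that $\xi^2_0,\xi^3_0>0$, and let $\tau_j$ be the first zero of $\xi^j$. Then $\tau\geq\tau_2\wedge\tau_3$.

If $A_{21}<0$, both $\xi^j$ have positive drift, and $\Pp(\tau=\infty)>0$ when $\xi^2_0,\xi^3_0$ are large. If $A_{21}=0$, keep $\xi^2_0\in(1,2)$. Were $\E\tau$ finite, Wald's identity would give
\[
1\leq\E\xi^2_{\tau_2\wedge\tau_3}\leq\E\bigl[|\xi^2_{\tau_3}|;\tau_3<\infty\bigr].
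\]
The right-hand side tends to $0$ as $\xi^3_0\to\infty$, by the Cauchy--Schwarz inequality and the bound $\Pp(n\leq\tau_3\leq n+1)\leq Ce^{-c(\xi^3_0+n)}$.

In both cases $\E_z\tau=\infty$ on a non-empty open set of starting points. But $\tau$ is at most the hitting time of $\{z_2>z_1\}$ by the chain $(Z_n)_{n\in\mathbb N}$. By Kac's formula and irreducibility, that time has finite mean for almost every $z$. This is a contradiction.

\emph{Step 3: edges.} Let $v=-\one+\sR x$ be a sliding velocity with $J=\{1,2\}$ and $x_1,x_2>0$. We claim that $v_3>0$. With $\varepsilon=1-x_1-x_2$, we have
\[
A_{12}x_2=A_{21}x_1=\varepsilon,\qquad v_3=A_{31}x_1+A_{32}x_2-\varepsilon.
\]
If $\varepsilon\leq0$, then $A_{31},A_{32}>0$ by Step 2, and the claim holds. Let $\varepsilon>0$. We have $v_3\neq0$, since otherwise $x=\ell$.

Suppose $v_3<0$. As long as $Z^3<0$, the pair $(Z^1,Z^2)$ is the planar process associated with the upper left block of $\sR$. Since $A_{12},A_{21}>0$, that process is positive recurrent by Theorem~\ref{thm:rec}(1). By the ergodic theorem and \eqref{eq:balance}, its local times satisfy $L_t/t\to(x_1,x_2)$ from almost every starting point. So $z_3+W^3_t-t+\sR_{31}L^1_t+\sR_{32}L^2_t$ has asymptotic slope $v_3<0$. For a set of starting points of positive measure, it stays negative and tends to $-\infty$ with positive probability. By uniqueness in law, the same is true of $Z^3$. This contradicts Poincar\'e recurrence under $\Pi$.

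By symmetry, every sliding velocity is therefore a column of $A$ or a positive multiple of a coordinate vector.

\emph{Step 4: conclusion.} It suffices to find $w>0$ with $w^\top A>0$. By Ville's theorem of the alternative, such a $w$ exists unless $Ax\leq0$ for some non-zero $x\geq0$.

Step 2 excludes an $x$ with one non-zero entry. If $x$ has support $\{1,2\}$, then $A_{12},A_{21}\leq0$. By Step 2, $A_{31},A_{32}>0$, so $(Ax)_3>0$, which is impossible. The other supports of size two are symmetric.

Finally let $x>0$. From $A\ell>0$ and $Ax\leq0$, each row of $A$ has one positive and one negative entry. By Step 2, the positive entries lie in distinct columns. After relabeling, they are the $A_{i,i+1}$, with indices modulo $3$. Multiplying the three inequalities of $Ax\leq0$ gives $\prod_iA_{i,i+1}\leq\prod_i|A_{i,i-1}|$. Multiplying those of $A\ell>0$ gives the strict opposite inequality. This contradiction proves Theorem~\ref{thm:rec}(4).\qed

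\end{document}
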